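# Mean field behavior in phase-ordering kinetics with a finite number of components

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero temperature quench of a two dimensional system with a conserved $N$-component order parameter is studied under strong initial fluctuations, without closures or expansions. We prove that, while the fluctuations remain strong, the mean square distance of the order parameter from the mean field solution is at most a fraction $\frac{27}{64}(\sqrt{1+2/N}-1)$ of the mean field variance. This is 31% for $N=1$ and 9.5% for $N=4$, however strong the nonlinearity. For large initial strength $\Delta$ the energy density decays as $\Delta/64\pi t$, exactly as in the large-$N$ model, for every $N$. We also prove that at finite $N$ fully developed multiscaling is incompatible with any residual correlation with the mean field solution.

PACS: 64.60.Cn, 05.70.Ln, 64.75.+g

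&nbsp;

In the late stage of phase ordering the structure factor takes the standard scaling form [1]

$$C(\vec k,t)=L^d(t)F(kL),\qquad L\sim t^{1/z}, \tag{1}$$

with $z=3$ for a conserved scalar order parameter and $z=4$ for a conserved vector. Earlier times are traditionally described by the linear theory [2], which requires weak initial fluctuations. The soluble nonlinear alternative is the large-$N$ model, or mean field theory. Its solution [3] develops multiscaling,

$$C(\vec k,t)=\Delta\, e^{\Lambda(t)\psi(x)},\qquad \psi(x)=1-(x^2-1)^2, \tag{2}$$

where $x=k/k_m$, $k_m(t)$ is the peak wave vector and $\Lambda\simeq (d/4)\ln t$. Bray and Humayun [4] found, within an approximate closure, that (1) is restored at any finite $N$. The difference has been traced to the large-$N$ model describing condensation rather than ordering [5].

Castellano and Zannetti [6] simulated two dimensional systems with $N=1$ and $N=4$. They concluded that under strong initial fluctuations mean field theory replaces the linear theory, that $N$ hardly matters, and that a crossover from (2) to (1) follows. This picture was later extended to finite temperature, three dimensions and the kinetic Ising model [7]. The evidence, however, is numerical or rests on the closure of Ref. [4]. The rigorous mean field results in Refs. [8,9] concern nonconserved dynamics and use a small parameter, either $1/N$ or a vanishing coupling. Neither is available here.

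In this Letter we show that no small parameter is needed. We bound the error of mean field theory explicitly for every $N$, find a decay law for which the error vanishes, and show that the mean field description cannot persist into fully developed multiscaling.

We consider the Cahn-Hilliard equation in the plane with potential $\frac r2\phi^2+\frac g4(\phi^2)^2$, where $\phi\in\mathbb R^N$. In units with $r=-1$ and $g=1$,

$$\partial_t\phi=\nabla^2\mu,\qquad \mu=-\nabla^2\phi+(\phi^2-1)\phi . \tag{3}$$

The initial state is $O(N)$ symmetric Gaussian white noise cut off at wave vector $K$. Summing over components, $C(\vec k,0)=\Delta$ for $k\le K$, and the initial variance is $S_{\rm in}=\Delta K^2/4\pi$. Here $\Delta$ stands for $g\Delta$ in the original units, so it is also the dimensionless coupling. We take $\Delta\ge1$ and $K\ge1$.

The mean field $\chi$ starts from the same configuration as $\phi$ and obeys

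$$\partial_t\chi=\nabla^2\left[-\nabla^2+\kappa S(t)-1\right]\chi,\qquad S=\langle\chi^2\rangle,\qquad \kappa=\sqrt{1+2/N}. \tag{4}$$

This is the large-$N$ model with its coupling multiplied by $\kappa$, a choice that optimizes the bound below. Its structure factor for $k\le K$ is

$$C_M(\vec k,t)=\Delta\,e^{-2k^4t-2k^2Q},\qquad Q(t)=\int_0^t(\kappa S-1)\,dt' . \tag{5}$$

When $Q<0$ this has the form (2), with $k_m^2=-Q/2t$ and $\Lambda=2k_m^4t$.

Let $s$ be the unique positive root of

$$s=\frac{\Delta}{4\pi}\int_0^\infty h(v)\,dv,\qquad h(v)=e^{-2v^2-4\kappa sv}. \tag{6}$$

Then $\Delta h(k^2\sqrt t)$ is the known self-similar large-$N$ solution for $r=0$ and no cutoff [10]. Its variance, and the times at which this variance equals $S_{\rm in}$ and $1$, are

$$\sigma^2(t)=s/\sqrt t,\qquad t_0=(s/S_{\rm in})^2,\qquad t_1=s^2 . \tag{7}$$

By the *strong fluctuation window* we mean the limit $t/t_0\to\infty$, $t/t_1\to0$. Since $t_1/t_0=S_{\rm in}^2$, it exists precisely when the initial fluctuations are strong. An overbar denotes the average over $[t,\lambda t]$ with weight $dt'/t'$, where $\lambda>1$ is fixed but may be arbitrarily close to 1. With $w=\phi-\chi$, the results are as follows.

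**(I)** *Let $\beta_N=\frac{27}{64}(\kappa-1)$ (Table 1). For all $N,\Delta,K$ and $T$,*

$$\int_0^T(\kappa S-2)\langle w^2\rangle\,dt\le\kappa\beta_N\int_0^TS^2dt . \tag{8}$$

*In the strong fluctuation window $S/\sigma^2\to1$ and, uniformly in $N,\Delta,K$,*

$$\overline{\frac1S\int\!\frac{d^2k}{(2\pi)^2}\left(\sqrt C-\sqrt{C_M}\right)^2}\;\le\;\overline{\langle w^2\rangle/S}\;\le\;\beta_N+o(1). \tag{9}$$

**(II)** *In the same window and with the same uniformity,*

$$\overline{t\,\langle|\nabla\phi|^2+|\phi|^4\rangle}=\frac{\Delta}{16\pi}[1+o(1)]. \tag{10}$$

*If also $\Delta\to\infty$, the energy density $E=\langle\frac12|\nabla\phi|^2+\frac14(\phi^2-1)^2\rangle$ obeys, without time averaging,*

$$E(t)=\frac{\Delta}{64\pi t}[1+o(1)]. \tag{11}$$

**(III)** *Fix $N$. Take any sequence of $\Delta$, $K$ and $t\ge t_1$ such that $Q<0$ and $\Lambda\to\infty$ uniformly on $[t,\lambda t]$. Suppose that the true structure factor concentrates at the peak, as (2) requires:*

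$$\overline{\int_{|x-1|>\eta}C(\vec k,t')\,d^2k}\to0\quad\text{for every }\eta>0. \tag{12}$$

*Then $\overline{|\langle\phi\cdot\chi\rangle|/\sqrt S}\to0$.*

The main tool is the classical gradient flow structure of (3). We use it to compare two fields driven by the same randomness, as is done for nonconserved dynamics in Ref. [8]. Playing the energy against a negative norm is familiar from the coarsening bounds of Kohn and Otto [11].

All fields are translation covariant functionals of the initial noise. We write $\|f\|_p=\langle|f|^p\rangle^{1/p}$ and $\|f\|=\|f\|_2$, and denote by $\|f\|_{-1}$ the norm of the scalar product $(f,f')=\langle f\cdot(-\nabla^2)^{-1}f'\rangle$. In this metric $\phi-\phi(0)$ follows the gradient flow of $E$. This functional is lower semicontinuous and becomes convex on adding $\frac18\|\phi-\phi(0)\|_{-1}^2$. The standard theory [12] therefore gives a unique global solution, absolutely continuous in $\|\cdot\|_{-1}$, with $\dot E=-\|\nabla\mu\|^2$ and

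$$(\partial_t\phi,\zeta)=-\langle\nabla\phi\cdot\nabla\zeta+(\phi^2-1)\phi\cdot\zeta\rangle \tag{13}$$

whenever $\|\zeta\|_{-1}$, $\|\nabla\zeta\|$ and $\|\zeta\|_4$ are finite. Subtracting (4), taking $\zeta=w$ and putting $y=\|w\|_{-1}^2$, we get

$$\tfrac12\dot y+\|\nabla w\|^2+\langle w\cdot(\phi^2\phi-\kappa S\chi)\rangle=\|w\|^2,\qquad y(0)=0. \tag{14}$$

Below, $\lesssim$ and $O(\cdot)$ involve only absolute constants, and $A,c>0$ denote such constants.

Let us first derive (8). For any two vectors $\phi,\chi$ and any $a\ge0$ we claim that

$$w\cdot(\phi^2\phi-a\chi)\ge\frac a2w^2-\frac{27}{256}(\chi^2-a)^2 . \tag{15}$$

Put $p=|\phi|$ and $q=|\chi|$. Since $\phi\cdot\chi\le pq$, the difference of the two sides is at least

$$P(a)=p^4-p^3q-\frac a2(p^2-q^2)+\frac{27}{256}(q^2-a)^2 .$$

This parabola has its minimum at $a_*=(64p^2-37q^2)/27$. If $a_*\le0$, then $P(a)\ge P(0)\ge0$, because $p^4-p^3q$ has the minimum value $-27q^4/256$. If $a_*>0$, then

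$$P(a)\ge P(a_*)=\tfrac1{54}(p-q)^2(22p^2-10pq-5q^2).$$

The last factor is positive for $p>0.756\,q$, while $a_*>0$ implies $p>0.76\,q$. This proves (15).

Now set $a=\kappa S$. Since $\chi$ is Gaussian, $\langle|\chi|^4\rangle=\kappa^2S^2$ and $\langle(\chi^2-\kappa S)^2\rangle=2\kappa(\kappa-1)S^2$. Hence (14) gives

$$\dot y+2\|\nabla w\|^2+(\kappa S-2)\|w\|^2\le\kappa\beta_NS^2, \tag{16}$$

and (8) follows by integration. Since $2k^2-2k^4\le\frac12$, we also obtain $y(t)\le\kappa\beta_N\int_0^te^{(t-t')/2}S^2dt'$. So the error in this norm is of order $1/N$ at any fixed time, including times at which $C_M$ has the form (2).

Next we need estimates on the mean field solution. Let $G=\int_0^\infty h\,dv$. By (6), $s\gtrsim1$ and $G$ is comparable to $1/s$, so $s^2$ is comparable to $\Delta$. Also $\sqrt{t_0}=G/K^2\lesssim1$. From $h(v+v')\le h(v)h(v')$ we get $\int_v^\infty h\le Gh(v)$, and therefore $\int_v^\infty h\le Ge^{-v/G}$.

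By (5), $S=\mathcal S(t,Q)$, where $\mathcal S$ decreases with $Q$. For $Q_*=2\kappa s\sqrt t$, which satisfies $\dot Q_*=\kappa\sigma^2$, the last bound gives

$$\sigma^2\left(1-e^{-\sqrt{t/t_0}}\right)\le\mathcal S(t,Q_*)\le\sigma^2 .$$

The upper bound implies $Q\le Q_*$. The lower bound then implies $\dot Q_*-\dot Q\le1+\kappa\sigma^2e^{-\sqrt{t/t_0}}$. Integrating, $Q\ge(1-\epsilon)Q_*$ with $\epsilon=\sqrt{t_0/t}+\frac12\sqrt{t/t_1}$. For $16t_0\le t\le t_1$ we have $\epsilon\le\frac34$ and

$$h(k^2\sqrt t)\le C_M/\Delta\le h\big((1-\epsilon)k^2\sqrt t\big),\qquad k\le K. \tag{17}$$

In particular $S/\sigma^2\to1$ in the window. For $t\le16t_0$ we use instead $C_M\le\Delta e^{t/2}\lesssim\Delta$ and $K^2\lesssim S_{\rm in}\lesssim\sigma^2$. Together the two cases give

$$S\lesssim\sigma^2,\qquad\|\nabla\chi\|^2+\|\chi\|_4^4\lesssim\sigma^4\qquad(t\le t_1). \tag{18}$$

We now show that the true field obeys the same bounds for $t\le t_1$, where $\sigma\ge1$. For any two vectors,

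$$(u-u')\cdot(u^2u-u'^2u')=\tfrac12(u^2+u'^2)|u-u'|^2+\tfrac12(u^2-u'^2)^2\ge\tfrac14|u-u'|^4 . \tag{19}$$

With (18) and Young's inequality, (14) then yields

$$\dot y+2\|\nabla w\|^2+\tfrac14\|w\|_4^4\lesssim\sigma^4=s^2/t . \tag{20}$$

Let $M$ be the maximum of $y/s^2$ on $[0,t_1]$. Integrating (20) over $[t/2,t]$ and using that $E$ decreases, we find $E(t)\lesssim(1+M)\sigma^4$. Hence $f=(\phi^2-1)\phi-(\kappa S-1)\chi$ satisfies $\|f\|_{4/3}\lesssim(1+M)^{3/4}\sigma^3$.

Since $\partial_tw=-\nabla^4w+\nabla^2f$, we have

$$(w(t),\zeta)=-\int_0^t\langle f(t')\cdot e^{-(t-t')\nabla^4}\zeta\rangle\,dt' .$$

The kernel of $e^{-t\nabla^4}$ has a finite $L^1$ norm independent of $t$, and $\int_0^t\sigma^3dt'=4s^2/\sigma$. Thus

$$|(w(t),\zeta)|\lesssim(1+M)^{3/4}s^2\,\|\zeta\|_4/\sigma . \tag{21}$$

Taking $\zeta=w$ bounds $\|w\|_4$ from below, and (20) becomes

$$t\,\frac{d}{dt}\frac y{s^2}\le A-\frac{c\,(y/s^2)^4}{(1+M)^3}.$$

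Starting from zero, $y/s^2$ cannot pass the value at which the right hand side vanishes. So $cM^4\le A(1+M)^3$, that is, $M\lesssim1$. We conclude that

$$y\lesssim s^2,\qquad\|\nabla\phi\|^2+\|\phi\|_4^4\lesssim\sigma^4\qquad(t\le t_1). \tag{22}$$

These bounds give (I) and (II) over long intervals $16t_0\le t<T\le t_1$. The time integrals of $\|w\|^2$ and $\|\phi\|^2$ are $O(s^2)$, because $\int_0^{t_1}\sigma^2dt=2s^2$. Therefore (16) implies

$$\int_t^TS\|w\|^2dt'\le\beta_N\int_t^TS^2dt'+O(s^2). \tag{23}$$

For (II), let $b$ be the part of $\phi(0)$ with $k<k_0$, and take $\zeta=\phi-b$ in (13). The left hand side is $\frac12\frac{d}{dt}\|\phi-b\|_{-1}^2$. By (21), for small $k_0$,

$$\|\phi-b\|_{-1}^2-\|\chi-b\|_{-1}^2=(w,\phi+\chi-2b)=O(s^2).$$

Integrate in time and let $k_0\to0$, so that $b$ and $\nabla b$ tend to zero. With $v=k^2$,

$$\int_t^T\langle|\nabla\phi|^2+|\phi|^4\rangle\,dt'=\frac1{8\pi}\int_0^{K^2}\left[C_M(\vec k,t)-C_M(\vec k,T)\right]\frac{dv}v+O(s^2).$$

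We now use Frullani's formula, $\int_0^\infty[h(\alpha v)-h(\alpha'v)]\,dv/v=\ln(\alpha'/\alpha)$. By (17), replacing $C_M/\Delta$ with its lower bound changes each term of the integral by at most $\Delta\ln4$. Extending the range to infinity changes the integral by at most $\Delta G/(K^2\sqrt t)\le\Delta/4$. Hence

$$\int_t^T\langle|\nabla\phi|^2+|\phi|^4\rangle\,dt'=\frac\Delta{16\pi}\ln\frac Tt+O(\Delta). \tag{24}$$

The shape of $h$ has dropped out, and with it all dependence on $N$.

To pass to short intervals, we show that the averages vary slowly with $\ln t$. Fix $\gamma>1$. The field $\gamma^{1/4}\phi(\gamma^{1/4}\vec x,\gamma t)$ has the law of the solution $\phi'$ with the same $\Delta$, cutoff $\gamma^{1/4}K$ and $r=-\sqrt\gamma$. Build $\phi'$, and the correspondingly rescaled mean field $\chi'$, from the same white noise as $\phi$. For $t\le t_1/\gamma$ the second bound in (22) holds for $\phi'$ too.

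Put $\delta=\phi'-\phi$ and $Z=\|\delta\|_{-1}^2/s^2$. The Gaussian field $\delta(0)$ contains only modes with $k>K$, so $\|\nabla^{-2}\delta(0)\|_4\lesssim\sqrt\Delta/K\lesssim s^2/\sigma(t)$ for $t\ge t_0$. The derivation of (21), with this initial term added, gives $Z\lesssim\|\delta\|_4/\sigma\lesssim1$ for $t_0\le t\le t_1/\gamma$. Subtracting the two equations of motion and using (19),

$$t\dot Z+\frac{2\|\nabla\delta\|^2+\frac12\|\delta\|_4^4}{\sigma^4}\le A\sqrt{\gamma t/t_1}. \tag{25}$$

Thus $t\dot Z\le-cZ^4+A\sqrt{\gamma t/t_1}$, which implies

$$Z(t)\lesssim[\ln(t/t_0)]^{-1/3}+(\gamma t/t_1)^{1/8}.$$

This vanishes in the window. Integrating (25) over $[t,\lambda t]$ then shows that the average of $(\|\nabla\delta\|^2+\|\delta\|_4^4)/\sigma^4$ vanishes too. Moreover $\|\chi'-\chi\|=o(\sigma)$, since by (17) both fields are within $o(\sigma)$ of the white noise filtered by $\sqrt{h(k^2\sqrt t)}$.

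Consequently the averages of the bounded quantities $\|w\|^2/\sigma^2$ and $\langle|\nabla\phi|^2+|\phi|^4\rangle/\sigma^4$ change by $o(1)$ when $[t,\lambda t]$ is replaced by $[\gamma t,\gamma\lambda t]$. Apply this with $\gamma=\lambda,\dots,\lambda^{n-1}$, and use (23) and (24) with $T=\lambda^nt$. We obtain (10) and the second inequality of (9), up to an additional error $O(1/(n\ln\lambda))$, and $n$ is arbitrary. The first inequality of (9) holds because the cross spectrum of $\phi$ and $\chi$ cannot exceed $\sqrt{CC_M}$.

For (11) it remains to discard the gradient term. On $[t,\lambda t]$ take $\zeta=(1-H)\phi$ in (13), with the fixed smoothing operator $H=e^{\sqrt t\,\nabla^2}$. The left hand side is half the time derivative of a quantity lying between $0$ and $\sqrt t\,\|\phi\|^2$. Hölder's inequality and $\|H\phi\|_4\le\|\phi\|_4$ give $\langle\phi^2\phi\cdot\zeta\rangle\ge0$. Furthermore $\langle\phi\cdot\zeta\rangle\le\|\phi\|^2$ and $\langle\nabla\phi\cdot\nabla\zeta\rangle\ge\|\nabla\phi\|^2-\|\phi\|^2/\sqrt t$. Therefore

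$$\int_t^{\lambda t}\|\nabla\phi\|^2dt'\lesssim\lambda\sigma^2(\sqrt t+t)=\lambda s^2\left(s^{-1}+\sqrt{t/t_1}\right),$$

which is $o(\Delta)$ when $\Delta\to\infty$. So (10) gives $\overline{tE}/\Delta\to1/64\pi$. Since $E$ is monotonic, applying this on $[t/\lambda,t]$ and $[t,\lambda t]$ and letting $\lambda\to1$ proves (11).

The situation is different once the mean field peak becomes sharp. The proof of (III) rests on a rigidity property: a solution $\Phi:\mathbb R^2\to\mathbb R^N$ of $\nabla^2\Phi=-\Phi$ with constant $|\Phi|$ is a finite sum of plane waves. We recall the argument, which is the one used for flat minimal surfaces in spheres [13].

All derivatives of $\Phi$ are bounded. Let $D_\pm=-i(\partial_1\pm i\partial_2)$ and $\Phi_{\pm n}=D_\pm^n\Phi$. Since $D_+D_-=-\nabla^2$, we have $D_\pm\Phi_n=\Phi_{n\pm1}$ for all integers $n$. The bilinear products $\Gamma_{n,m}=\Phi_n\cdot\Phi_m$ thus obey

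$$D_\pm\Gamma_{n,m}=\Gamma_{n\pm1,m}+\Gamma_{n,m\pm1}.$$

If $\Gamma_{n,n}$ is constant, then $\Gamma_{n,n\pm1}=0$. Hence $D_\mp\Gamma_{n\pm1,n\pm1}=0$, and $\Gamma_{n\pm1,n\pm1}$ is constant by Liouville's theorem. Starting from $\Gamma_{0,0}$, this covers all $|n-m|\le1$. Induction on $|n-m|$ with the same relation shows that every $\Gamma_{n,m}$ is constant.

Since $\Phi_m^*=(-1)^m\Phi_{-m}$, the Hermitian Gram matrix of $\Phi_0,\dots,\Phi_N$ is constant. It is singular, because these are $N+1$ vectors in $\mathbb C^N$. So $\sum_{n=0}^Nc_nD_+^n\Phi=0$ with constant coefficients, not all zero. The Fourier transform of $\Phi$ is then supported on at most $N$ points of the unit circle, and boundedness gives the claim.

Suppose now that (12) holds but the conclusion of (III) fails. For $t\ge t_1$, (22) gives $E\lesssim1$, so $\|\phi\|_4\lesssim1$ and $\int_t^{\lambda t}\|\nabla\mu\|^2dt'\lesssim1$. By Markov's inequality we can pick, along a subsequence, one time in each interval with three properties: $|\langle\phi\cdot\chi\rangle|/\sqrt S$ stays above a positive constant, $t\|\nabla\mu\|^2$ stays bounded, and the weight at $|x-1|>\eta$ tends to zero for every $\eta$. Since $Q\ge-t$, we may also assume $k_m^2\to k_*^2\in[0,\frac12]$.

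At these times measure lengths in units of $k_m^{-1}$. Then $\|\nabla\mu\|\to0$, because $k_m^2t=\sqrt{\Lambda t/2}\to\infty$. A fixed smooth cutoff, equal to 1 for $x\le2$, changes $\phi$ by a field that tends to zero in $L^2$. By the $L^4$ bound it also tends to zero in $L^3$, so the cubic term is unaffected in the limit. All derivatives of the truncated $\phi$ and of $\chi/\sqrt S$ are bounded in mean square. A subsequence of the pair therefore converges in law, locally with all derivatives, to a homogeneous pair $(\Phi,X)$. The $L^4$ bounds ensure that $\langle\Phi\cdot X\rangle\ne0$.

In the limit $\nabla^2\Phi=-\Phi$, and $(\Phi^2-1+k_*^2)\Phi$ is constant in space. In each realization $|\Phi|$ thus takes finitely many values, and by continuity it is constant. So $\Phi$ is a finite sum of plane waves.

On the other hand, $X$ is Gaussian with spectrum uniform on the circle. Having no spectral atoms, it is ergodic [14], and so it keeps the same law in almost every ergodic component of $(\Phi,X)$. In such a component the spectrum of $\Phi$ is purely atomic and that of $X$ has no atoms. Hence $\langle\Phi\cdot X\rangle=0$. This contradiction proves (III).

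In conclusion, the replacement of linear by mean field behavior under strong initial fluctuations, inferred from simulations in Ref. [6], holds for every $N$ with an explicit error bound. By (9), $\langle\phi^2\rangle$ is on average comparable to $\sigma^2$, so the length $(\Delta/\langle\phi^2\rangle)^{1/2}$ grows with $z=4$ in the window even for a scalar system. The linear theory gives instead a variance $\gtrsim\Delta\min(K^2,t^{-1/2})$, which is too large by an unbounded factor as $\Delta\to\infty$. The insensitivity to $N$ becomes exact in (10) and (11). In the original units (11) is independent of $r$ and $g$ as well.

The multiscaling part of the picture has a different status. The strong fluctuation window closes before $C_M$ develops a peak at $k_m>0$. By (III), no choice of $\Delta$ allows a system with finite $N$ to reach sharp multiscaling while remaining correlated with the mean field solution.

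We have not proved that (1) eventually holds, nor excluded multiscaling by a field that has lost this correlation. We do not claim that $\beta_N$ is optimal. Finally, the simulations of Ref. [6] have $S_{\rm in}\approx2$, and a test of (9)–(11) requires much larger values.

&nbsp;

[1] A. J. Bray, Adv. Phys. **43**, 357 (1994).

[2] J. W. Cahn, Acta Metall. **9**, 795 (1961).

[3] A. Coniglio and M. Zannetti, Europhys. Lett. **10**, 575 (1989).

[4] A. J. Bray and K. Humayun, Phys. Rev. Lett. **68**, 1559 (1992).

[5] C. Castellano, F. Corberi and M. Zannetti, Phys. Rev. E **56**, 4973 (1997).

[6] C. Castellano and M. Zannetti, *The approach to scaling in phase-ordering kinetics*, Phys. Rev. Lett. **77**, 2742 (1996).

[7] C. Castellano and M. Zannetti, cond-mat/9807242; Europhys. Lett. **47**, 158 (1999).

[8] H. Shen, S. Smith, R. Zhu and X. Zhu, arXiv:2005.09279.

[9] S. Gabriel, T. Rosati and N. Zygouras, arXiv:2311.04628; B. Castillo and A. Dunlap, arXiv:2509.06260.

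[10] A. Coniglio, P. Ruggiero and M. Zannetti, cond-mat/9405003, Sec. 3.2.

[11] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

[12] H. Brézis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert* (North-Holland, Amsterdam, 1973), Ch. III.

[13] K. Kenmotsu, J. Math. Soc. Japan **28**, 182 (1976); R. L. Bryant, Trans. Amer. Math. Soc. **290**, 259 (1985).

[14] R. J. Adler, *The Geometry of Random Fields* (Wiley, Chichester, 1981), Ch. 6.

**TABLE**

| $N$ | 1 | 2 | 3 | 4 | any |
|---|---|---|---|---|---|
| $\kappa$ | 1.732 | 1.414 | 1.291 | 1.225 | $\le1+1/N$ |
| $\beta_N$ | 0.309 | 0.175 | 0.123 | 0.095 | $\le27/(64N)$ |

Table 1. The coupling factor in Eq. (4) and the bound on the relative mean square error in Eq. (9).
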